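# Safe Nested Recursion and the Complexity of Thompson's Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thompson's group $V$ is a finitely presented infinite simple group whose elements rewrite prefixes of infinite binary words. Its word problem is known to be $\mathbf{NC}^1$-hard and to lie in $\mathbf{LOGDCFL}$, and its conjugacy problem can be solved in polynomial time. The exact complexity of both problems has remained open.

We determine both, using *safe nested recursion*, a scheme that also appears in Curzi and Das's work on circular proofs. The word problem of $V$ is $\mathbf{LOGDCFL}$-complete, while its conjugacy and torsion problems are $\mathbf P$-complete. The proof gives an analogue of Barrington's theorem: uniform polynomial-length programs over $V$ recognise exactly $\mathbf{LOGDCFL}$. For Thompson's groups $F$ and $T$ we obtain a partial result, namely that their word problems are at least as hard as tree evaluation.

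## 1 Introduction

Word problems of groups are closely tied to small complexity classes. The word problem of a finite non-solvable group is $\mathbf{NC}^1$-complete [1], and that of a finitely generated linear group in characteristic zero lies in logarithmic space, $\mathbf L$ [22]. Among the best known non-linear groups are Thompson's groups $F\le T\le V$. All three are finitely presented, and $T$ and $V$ were the first examples of finitely presented infinite simple groups [13].

Their decision problems have a long history. Higman solved the conjugacy problem of $V$ [20], and Belk and Matucci gave an efficient solution by means of strand diagrams [5]. Birget placed the word problem of $V$ in $\mathbf{AC}^1$ [9]. Lehnert and Schweitzer proved that its complement is context-free [21], and their argument yields membership in $\mathbf{LOGDCFL}$, the class of languages logspace reducible to a deterministic context-free language [11]. The best lower bound we are aware of is $\mathbf{NC}^1$-hardness. For $V$ this follows from [1], since $V$ contains every finite group. For $F$ and $T$ it is due to Bartholdi, Figelius, Lohrey and Weiß [3].

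These bounds do not tell us whether to expect a logspace algorithm for the word problem of $V$, or a fast parallel algorithm for its conjugacy problem.

In this paper we close both gaps. We phrase our recursion in the terms of Curzi and Das's analysis of circular proofs [17], which builds on Bellantoni and Cook's distinction between *normal* and *safe* arguments [6]. Normal arguments drive a recursion, and the results of recursive calls may only enter safe positions. Curzi and Das observe that circular proofs can respect this discipline while *nesting* recursive calls, and they isolate the corresponding recursion scheme. We show that this scheme can be executed inside $V$.

**Theorem 1.**

1. *The word problem of $V$ is $\mathbf{LOGDCFL}$-complete under uniform $\mathbf{AC}^0$ reductions.*
2. *The conjugacy and torsion problems of $V$ are $\mathbf P$-complete under logspace reductions.*
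3. *Tree evaluation reduces to the word problems of $F$ and $T$ by uniform $\mathbf{AC}^0$ reductions.*

Thus the word problem of $V$ is in $\mathbf L$ if and only if every deterministic context-free language is, and its conjugacy problem is in $\mathbf{NC}$ if and only if $\mathbf{NC}=\mathbf P$. Item 3 is only a lower bound: we do not determine the exact complexity for $F$ or $T$.

### Nested recursion on an invertible stack

A word over $V$ is a sequence of operations on a stack. It differs from a pushdown computation in two ways: the sequence is fixed in advance, and no operation can erase information.

Safety deals with the first difference. The shape of the call tree depends only on the normal argument, so the recursion can be unfolded into a word before any value is known. For the second, we erase intermediate results by running the calls that produced them backwards. This doubles the number of calls at each level, which is affordable at logarithmic depth. Nesting makes logarithmic depth sufficient for all of $\mathbf{LOGDCFL}$.

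### Circular programs and conjugacy

Conjugacy and torsion depend on the behaviour of an element under iteration. We may then leave the recursion folded, as a circular proof does, and represent it by a finite cyclic graph with return addresses kept on the stack. One step of this circular program is a single element of $V$. As nothing is unfolded, the recursion may have polynomial depth, and we reach $\mathbf P$.

### Comparison with earlier work

The three lower bounds in Theorem 1 are our contribution. The upper bounds come from [21, 11] and [5], and we include short derivations.

From [17] we take the terminology for the recursion scheme; that paper also closes a cycle of inclusions through such a scheme. Erasing by reverse computation is due to Bennett [7]. Theorem 9 is in substance Dymond and Ruzzo's simulation of pushdown machines in logarithmic parallel time [18], see also [12]. We prove it directly, in the form we need. The encoding of circuits in a finite group in Section 6 follows [1, 8, 4], and the passage from $\mathbf{LOGDCFL}$ to $\mathbf P$ mirrors Cook's theorem on pushdown machines without a time bound [15].

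Birget has also simulated circuits in Thompson groups, obtaining $\mathbf{coNP}$-completeness results [10]. That simulation uses additional generators which exchange bits arbitrarily deep in the stack. Here the generating set of $V$ is finite.

### Outline

Section 2 fixes notation, and Section 3 constructs words that perform table lookups. Section 4 presents the class $\mathbf{SNR}$ of languages defined by safe nested recursion on short words. Section 5 translates this recursion into programs over $V$, completing the cycle in Figure 1. Section 6 treats conjugacy and torsion, and Section 7 treats $F$ and $T$.

$$
\mathbf{LOGDCFL}\ \xrightarrow{\ \text{Theorem 9}\ }\ \mathbf{SNR}\ \xrightarrow{\ \text{Lemma 11}\ }\ \mathbf{Prog}(V)\ \xrightarrow{\ \text{Proposition 10}\ }\ \mathbf{LOGDCFL}
$$

*Figure 1. The inclusions behind Theorem 1(1).*

## 2 Preliminaries

### 2.1 Thompson's groups

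Let $\mathcal C=\{0,1\}^\omega$. We view its elements as stacks with the top on the left. The *cylinder* of a finite word $\alpha$ is $\alpha\mathcal C$. Groups act on the right, so a product is executed from left to right.

**Definition 2 (Tables).** A *table* is a finite family of rules $\alpha_i\to\beta_i$ such that the cylinders $\alpha_i\mathcal C$ are pairwise disjoint, and so are the cylinders $\beta_i\mathcal C$. It is *total* if both families cover $\mathcal C$. A total table defines the bijection $\alpha_i\xi\mapsto\beta_i\xi$ of $\mathcal C$.

These bijections form the group $V$. Its subgroups $F$ and $T$ consist of the elements preserving the lexicographic order and the associated cyclic order, respectively.

We write $g:\alpha\Rightarrow\beta$ if $(\alpha\xi)g=\beta\xi$ for all $\xi\in\mathcal C$. By compactness, a bijection of $\mathcal C$ belongs to $V$ as soon as it has this form near every point. For $s\in V$, the *local copy* $s_{[\alpha]}$ maps $\alpha\xi$ to $\alpha(\xi s)$ and fixes all points outside $\alpha\mathcal C$. Local copies of elements of $F$ lie in $F$. The following is immediate from the definitions.

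**Fact 3.** *Suppose $g:\alpha\Rightarrow\beta$. Then:*

1. *$g:\alpha\gamma\Rightarrow\beta\gamma$ and $g^{-1}:\beta\gamma\Rightarrow\alpha\gamma$ for every finite word $\gamma$;*
2. *$g^{-1}s_{[\alpha]}g=s_{[\beta]}$ for every $s\in V$.*

The *word*, *torsion* and *conjugacy* problems ask, respectively, whether an element is trivial, whether it has finite order, and whether two elements are conjugate. Elements are given as words over a fixed finite generating set.

**Convention 4.** Generating sets are closed under inverses and contain the identity $1$, which serves as padding. Any finite set of elements can then be written as words of one common length, so we may use any fixed finite set of elements as letters. Deleting the padding is a logspace operation, so our results hold under logspace reductions for arbitrary finite generating sets.

### 2.2 Machines and programs

A *deterministic auxiliary pushdown automaton* (DAuxPDA) is a deterministic Turing machine with a read-only input, a work tape of length $O(\log n)$ and an unbounded stack. We use Sudborough's theorem [23]: *a language is in $\mathbf{LOGDCFL}$ if and only if some DAuxPDA decides it in polynomial time.*

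*First-order* means definable in first-order logic over $\{0,\dots,n-1\}$ with order and the bit predicate. Strings of length $O(\log n)$ are coded by tuples. One can quantify over such strings, extract their bits and perform basic arithmetic on them. First-order reductions are the same as uniform $\mathbf{AC}^0$ reductions [2].

A *program* over a group $G$, for inputs $x\in\{0,1\}^n$, is a sequence of instructions $(i,g_0,g_1)$. Each instruction yields the letter $g_{x_i}$, and the program accepts if the product of these letters is $1$. We write $\mathbf{Prog}(G)$ for the class of languages recognised by families of polynomial-length programs that use finitely many letters in all, and whose $j$th instruction is a first-order function of $n$ and $j$. Every such language reduces to the word problem of $G$ by a first-order reduction.

## 3 Words for tables

In this section we construct words that act as prescribed on one cylinder. Fact 3 will let us ignore what they do elsewhere.

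Define $o_0,o_1\in F$ by the total tables
$$
\begin{aligned}
o_0&:\quad 00\to00,\quad 01\to010,\quad 10\to011,\quad 11\to1,\\
o_1&:\quad 000\to00,\quad 001\to010,\quad 01\to011,\quad 1\to1 .
\end{aligned}
$$
Thus $o_i:01\Rightarrow01i$. In particular $o_0$ has infinite order, since it maps a cylinder properly into itself.

Fix the *markers* $\sharp=001$ and $\flat=101$, and put
$$
p_i=(o_i)_{[0]},\qquad p_i'=(o_i)_{[1]},\qquad s=(o_0)_{[\sharp]} .
$$
Let $\sigma\in V$ exchange $\sharp\xi$ with $\flat\xi$ for all $\xi$, and fix all other points. For a word $\alpha=i_1\cdots i_m$ define
$$
\mathsf{push}(\alpha)=p_{i_m}\cdots p_{i_1},\qquad \mathsf{push}'(\alpha)=p'_{i_m}\cdots p'_{i_1}.
$$
Then $\mathsf{push}(\alpha):\sharp\Rightarrow\sharp\alpha$, and this element fixes $1\mathcal C$ pointwise. Likewise $\mathsf{push}'(\alpha):\flat\Rightarrow\flat\alpha$, and this element fixes $0\mathcal C$ pointwise.

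**Lemma 5 (Lookup).** *For a table $\theta=\{\alpha_i\to\beta_i\}_i$, let $K_i=\mathsf{push}(\alpha_i)\,\mathsf{push}'(\beta_i)$ and*
$$
\mathsf{tab}(\theta)=\Big(\prod_i K_i^{-1}\sigma K_i\Big)\,\sigma .
$$
*Then $\mathsf{tab}(\theta):\sharp\alpha_i\Rightarrow\sharp\beta_i$ for every $i$. If $\theta$ is total, then $\mathsf{tab}(\theta)$ represents $\theta_{[\sharp]}\,(\theta^{-1})_{[\flat]}$.*

*Proof.* We have $K_i:\sharp\Rightarrow\sharp\alpha_i$ and $K_i:\flat\Rightarrow\flat\beta_i$. So $K_i^{-1}\sigma K_i$ exchanges $\sharp\alpha_i\xi$ with $\flat\beta_i\xi$ and fixes everything else. As $\theta$ is a table, these involutions have disjoint supports. After the final $\sigma$, the point $\sharp\alpha_i\xi$ has moved to $\sharp\beta_i\xi$, and $\flat\beta_i\xi$ has moved to $\flat\alpha_i\xi$. Points outside $\sharp\mathcal C\cup\flat\mathcal C$ are fixed. ∎

The next lemma turns a statement about one cylinder into an equation in the group.

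**Lemma 6 (Test).** *Suppose $U:\sharp\Rightarrow\sharp\alpha$ and $|\beta|=|\alpha|$. Then*
$$
\mathsf{test}(U,\beta)=U^{-1}\,s\,U\ \mathsf{push}(\beta)^{-1}\,s^{-1}\,\mathsf{push}(\beta)
$$
*represents $1$ if and only if $\alpha=\beta$.*

*Proof.* By Fact 3(2), the word represents $(o_0)_{[\sharp\alpha]}\,(o_0^{-1})_{[\sharp\beta]}$. If $\alpha=\beta$ this is $1$. Otherwise the two factors are nontrivial and have disjoint supports. ∎

## 4 Safe nested recursion on short words

We now specialise the safe nested recursion of [17] to arguments of logarithmic length. As usual, a semicolon separates the normal argument from the safe ones. The input is accessed as an oracle.

### 4.1 The scheme

**Definition 7 (Nested schemes).** A *nested scheme* consists of a constant $c$, positive integers $b,H=O(\log n)$, and functions $q_1,\dots,q_c,\mathsf{out}$ with values in $D=\{0,1\}^b$. All of these are first-order, and depend on the input only through its length $n$.

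On input $x$, the scheme defines $f(k;y)\in D$ for $0\le k\le H$ and $y\in D$ by
$$
\begin{aligned}
f(0;y)&=0^{b-1}x_y,\\
f(k+1;y)&=\mathsf{out}(k;y,a_1,\dots,a_c),\qquad\text{where } a_j=f\big(k;\,q_j(k;y,a_1,\dots,a_{j-1})\big).
\end{aligned}
$$
Here $x_y$ is the input bit at address $y$, or $0$ if there is none. The scheme *accepts* $x$ if $f(H;0^b)=0^b$. We write $\mathbf{SNR}$ for the class of languages accepted by nested schemes.

**Example 8 (Pointer jumping).** Take $c=2$, $q_1=y$, $q_2=a_1$ and $\mathsf{out}=a_2$. The recursion step becomes
$$
f(k+1;y)=f(k;f(k;y)).
$$
Over the natural numbers, this equation is the source of exponential growth in [17]. Over $D$ it follows a pointer $2^k$ times using recursion depth $k$.

### 4.2 Completeness

**Theorem 9.** $\mathbf{LOGDCFL}\subseteq\mathbf{SNR}$.

*Proof.* Fix a polynomial-time DAuxPDA. We may assume that its transition function is total, and that each step either pushes or pops one symbol, according to the current state. We may also assume that it starts with the empty stack and never tries to pop an empty stack in its actual computation. Once it has accepted or rejected, it stays in that state and pushes forever. Let $2^h$ bound the time of its verdict, with $h=O(\log n)$.

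A *surface configuration* $u$ consists of a state, the head positions, the work tape and a time stamp $\mathrm{time}(u)\le2^h$, which increases by one at each step. It has $O(\log n)$ bits. We write $S{\restriction}d$ for the bottom $d$ symbols of a finite stack $S$.

An *interval of rank $k$* is an interval $J=[l,r]=[i2^k,(i+1)2^k]$ contained in $[0,2^h]$. If $\mathrm{time}(v)\in J$, the *$J$-run* from $(v,S)$ is the computation from that configuration up to time $r$. It stops earlier if it is about to pop an empty stack, and we then call it *stuck*. We use the following notation.

- $(R_J(u),S_J(u))$ is the last configuration of the $J$-run from $u$ with empty stack.
- $\mathrm{low}_J(v,S)=(v',e)$, where $e$ is the least stack height in the $J$-run from $(v,S)$, and $v'$ is the surface configuration when this height is first attained. The stack at that moment is $S{\restriction}e$.

A *segment of rank $k$* is a stack $S_I(u){\restriction}d$, where $I$ has rank $k$, $\mathrm{time}(u)\in I$ and $d\le|S_I(u)|$. It is always given by its name $(I,u,d)$. A bottom part of a segment is again a segment of the same rank. There are two kinds of *query of rank $k$*, both concerning an interval $J$ of rank $k$:

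- given $J$ and $u$, find $R_J(u)$ and $|S_J(u)|$;
- given $J$, $v$ and a segment $S$ of rank $k$, find $\mathrm{low}_J(v,S)$.

Queries and answers have $O(\log n)$ bits. We show that a query of rank $k+1$ can be answered using at most $13$ successive queries of rank $k$. Let $J=[l,r]$ have rank $k+1$, with halves $J_0=[l,m]$ and $J_1=[m,r]$.

**(A)** *Three queries suffice to find $R_J(u)$ and to write $S_J(u)$ as a concatenation of at most two segments of rank $k$.*

If $\mathrm{time}(u)\ge m$, the $J$-run is the $J_1$-run. Otherwise query $v=R_{J_0}(u)$ and $|S_{J_0}(u)|$. If $\mathrm{time}(v)<m$, the run is stuck, and the $J$-run is the $J_0$-run.

In the remaining case, query $(v',e)=\mathrm{low}_{J_1}(v,S_{J_0}(u))$. From $v'$ onwards, the bottom $e$ symbols are not popped. The rest of the run is therefore the $J_1$-run from $v'$ with empty stack, performed on top of these symbols. So a third query gives
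$$
R_J(u)=R_{J_1}(v'),\qquad S_J(u)=S_{J_1}(v')\cdot\big(S_{J_0}(u){\restriction}e\big).
$$

**(B)** *Five queries suffice to find $\mathrm{low}_J(v,S)$ when $S$ is a segment of rank $k$.*

If $\mathrm{time}(v)\ge m$, the answer is $\mathrm{low}_{J_1}(v,S)$. Otherwise query $(v',e)=\mathrm{low}_{J_0}(v,S)$, and find $w=R_J(v')$ by (A). If $e=0$ or $\mathrm{time}(w)=r$, the height never falls below $e$, and the answer is $(v',e)$.

In the remaining case, the $J$-run from $(v,S)$ keeps height at least $e$ until it reaches $(w,S{\restriction}e)$, and then pops. Since $e$ is the least height up to time $m$, we have $\mathrm{time}(w)\ge m$. The answer is $\mathrm{low}_{J_1}(w,S{\restriction}e)$.

**(C)** *Thirteen queries suffice to find $\mathrm{low}_J(v,S)$ when $S$ is a segment of rank $k+1$.*

Apply (A) to the name of $S$ and truncate the result. If this gives a single segment of rank $k$, use (B). Otherwise $S=S''S'$ for two such segments, with $S''$ on top. Find $(v',e)=\mathrm{low}_J(v,S'')$ by (B). If $e>0$, the answer is $(v',e+|S'|)$. If $e=0$, then $v'$ is the first moment at which $S''$ is exhausted. The answer is then $\mathrm{low}_J(v',S')$, found by (B) again.

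We now define the scheme, with $c=13$ and with $b$ large enough to code queries, answers and input addresses. For $0\le k\le h$, the function $f(k+1;\cdot)$ answers the queries of rank $k$. A query of rank $0$ involves at most two machine steps, and hence at most two input bits, which $f(0;\cdot)$ supplies. Higher ranks use (A) and (C), padded with dummy calls. Well-formed queries depend only on answers to well-formed queries, so other arguments may be treated arbitrarily.

Finally let $H=h+2$. The top level asks for $R_{[0,2^h]}$ of the initial surface configuration, and returns $0^b$ exactly when the resulting state is accepting. The functions $q_j$ and $\mathsf{out}$ consist of boundedly many case distinctions, arithmetic operations and machine steps on $O(\log n)$-bit strings, so they are first-order. ∎

## 5 Characterisation of the word problem

We now prove the other two inclusions of Figure 1.

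### 5.1 Soundness

**Proposition 10 ([21, 11]).** *The word problem of $V$ is in $\mathbf{LOGDCFL}$. Hence $\mathbf{Prog}(V)\subseteq\mathbf{LOGDCFL}$.*

*Proof.* Choose $K\ge1$ such that each generator has a table whose left sides are all the words of length $K$. A generator then pops $K$ symbols and pushes a word of bounded length. We claim that $w=g_1\cdots g_n$ is nontrivial if and only if some cyclic shift of $w$ moves a point $\beta z^\omega$ with $|\beta|=K$ and $z\in\{0,1\}$.

One direction holds because cyclic shifts are conjugates. For the other, suppose $w$ moves $\xi$. Write $\xi=\alpha\eta$, where $\alpha$ consists of the original symbols that are popped at some step. Let $g_{i+1}$ pop the last of them. Just before this step, the stack is $\beta\eta$ with $|\beta|=K$. No step inspects $\eta$, so $g_1\cdots g_i:\alpha\Rightarrow\beta$, and $w:\alpha\Rightarrow\alpha'$ for some $\alpha'\ne\alpha$.

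The equation $\alpha z^\omega=\alpha'z^\omega$ cannot hold for both values of $z$. So $w$ moves some $\alpha z^\omega$, and $g_{i+1}\cdots g_ng_1\cdots g_i$ moves $\beta z^\omega$. This proves the claim.

A DAuxPDA can perform these $2^{K+1}n$ tests in polynomial time, using a bottom marker to stand for the tail $z^\omega$. ∎

### 5.2 The Translation Lemma

We translate $f(k;\cdot)$ into a word that finds its argument on top of the stack and inserts the result *beneath* it. Results placed there survive when earlier calls are undone.

**Lemma 11 (Translation).** $\mathbf{SNR}\subseteq\mathbf{Prog}(V)$.

*Proof.* Fix a nested scheme and an input $x$. A *transcript of length $j$* is any word
$$
\tau=y_ja_j\cdots y_1a_1\,y\in D^{2j+1}.
$$
For $k<H$ and $1\le j\le c$, consider the families of rules
$$
\begin{aligned}
B&=\{\,y\to y\,f(0;y)\ :\ y\in D\,\},\\
Q_{k,j}&=\{\,\tau\to q_j(k;y,a_1,\dots,a_{j-1})\,\tau\ :\ \tau\text{ a transcript of length }j-1\,\},\\
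O_k&=\{\,\tau\to\tau\,\mathsf{out}(k;y,a_1,\dots,a_c)\ :\ \tau\text{ a transcript of length }c\,\}.
\end{aligned}
$$
In each family the left sides are distinct words of equal length, and so are the right sides. Hence each family is a table. Define the words
$$
\begin{aligned}
W_0&=\mathsf{tab}(B),\\
C_k&=\mathsf{tab}(Q_{k,1})\,W_k\ \mathsf{tab}(Q_{k,2})\,W_k\ \cdots\ \mathsf{tab}(Q_{k,c})\,W_k,\\
W_{k+1}&=C_k\ \mathsf{tab}(O_k)\ C_k^{-1}.
\end{aligned}
$$

*Correctness.* We prove by induction on $k$ that
$$
W_k:\ \sharp\,y\ \Rightarrow\ \sharp\,y\,f(k;y)\qquad\text{for all }y\in D. \tag{1}
$$
For $k=0$ this is Lemma 5. For the inductive step, fix $y$. Let $y_j$ and $a_j=f(k;y_j)$ be the arguments and results of the calls made by $f(k+1;y)$, and let $\tau_j=y_ja_j\cdots y_1a_1y$. Lemma 5, the inductive hypothesis and Fact 3(1) give
$$
\mathsf{tab}(Q_{k,j}):\sharp\tau_{j-1}\Rightarrow\sharp y_j\tau_{j-1},\qquad W_k:\sharp y_j\tau_{j-1}\Rightarrow\sharp\tau_j .
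$$
Therefore $C_k:\sharp y\Rightarrow\sharp\tau_c$. Writing $a=f(k+1;y)$, we next have $\mathsf{tab}(O_k):\sharp\tau_c\Rightarrow\sharp\tau_c\,a$. Finally, Fact 3(1) gives $C_k^{-1}:\sharp\tau_c\,a\Rightarrow\sharp y\,a$. This proves (1).

Let $U=\mathsf{push}(0^b)\,W_H$. Then $U:\sharp\Rightarrow\sharp\,0^bf(H;0^b)$. By Lemma 6, the word $\mathsf{test}(U,0^{2b})$ represents $1$ exactly when the scheme accepts $x$.

The input enters this word only through copies of $\mathsf{tab}(B)^{\pm1}$, in the letters $(p'_{x_y})^{\pm1}$. Each of these depends on a single input bit, so the word is the yield of a program.

*Length.* Each table has $2^{O(b)}$ rules of length $O(b)$. Pad all the words $\mathsf{tab}(\cdot)$ to a common length $2^\lambda$, with $\lambda=O(b)$. We do this using blocks of equal power-of-two length: one for each rule, indexed by its left side, and one for the final $\sigma$.

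The word $W_{k+1}$ has $4c+1$ factors, each of the form $W_k^{\pm1}$ or $\mathsf{tab}(\cdot)^{\pm1}$. Fix $\mu$ with $2^\mu\ge4c+1$. Lay out $W_{k+1}$ in $2^\mu$ slots of length $2^{\lambda+\mu k}$, giving one slot to each factor and filling unused positions with $1$. Then $W_H$ has length $2^{\lambda+\mu H}=n^{O(1)}$.

*Uniformity.* A position in $W_H$ consists of $H$ digits of $\mu$ bits, followed by $\lambda$ further bits. Passing to an inverse word complements the position and inverts the letter. Hence a finite automaton, reading the digits and remembering the current sign, finds the first slot that is not a recursive call. Its run has $O(\log n)$ bits, so it can be guessed and checked in first-order logic.

The slot and the remaining bits then identify a padding letter, a final $\sigma$, or a position within $K_i^{-1}\sigma K_i$ for a specified rule. In the last case, the letter is $\sigma$ or is determined by one bit of that rule. This bit is either first-order definable or an input bit at a first-order definable address. The final test adds only a bounded number of explicit factors. ∎

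**Corollary 12.** $\mathbf{LOGDCFL}=\mathbf{SNR}=\mathbf{Prog}(V)$. *The word problem of $V$ is $\mathbf{LOGDCFL}$-complete under uniform $\mathbf{AC}^0$ reductions, and the word problem of every finitely generated group containing $V$ is $\mathbf{LOGDCFL}$-hard.*

*Proof.* Combine Theorem 9, Lemma 11 and Proposition 10, using Convention 4 to change generators. ∎

## 6 Characterisation of conjugacy and torsion

The translation above needs logarithmic depth because it copies $W_k$ at every call. In this section all calls to a subprogram share a single copy of it.

### 6.1 Circular programs

Consider a circuit with gates $1,\dots,m$, each of which is a constant or the NAND of two earlier gates. Let $v_i$ be the value of gate $i$. Deciding whether $v_m=0$ is $\mathbf P$-complete under logspace reductions [19].

Let $G\le V$ be the group of all permutations of $\{0,1\}^3$, acting on the first three bits $z_1z_2z_3$ of the stack. Let $\nu\in G$ flip $z_1$, let $\chi$ add $z_2z_3$ to $z_1$ modulo $2$, and let $\pi_2,\pi_3$ exchange $z_1$ with $z_2,z_3$ respectively. To each gate we associate an equation:
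$$
X_i=\begin{cases}
\nu^{v_i}&\text{if gate } i\text{ is a constant},\\
(\chi\ \pi_2X_j\pi_2\ \chi\ \pi_3X_k\pi_3)^2\,\nu&\text{if gate } i\text{ is the NAND of gates }j\text{ and }k.
\end{cases}
$$
By induction, $X_i$ evaluates to $\nu^{v_i}$. Indeed, the square in the second line restores $z_2$ and $z_3$, and adds to $z_1$ the quantity
$$
z_2z_3+(z_2+v_j)z_3+(z_2+v_j)(z_3+v_k)+z_2(z_3+v_k)\equiv v_jv_k\pmod2 .
$$

For a fixed $t\in V$, add the main equation
$$
X_{m+1}=t\,X_m\,t^{-1}X_m\ X_1X_1\ X_2X_2\cdots X_mX_m .
$$
Its value is $\rho_t=t\,\nu^{v_m}t^{-1}\nu^{v_m}$. The trailing squares only ensure that each $X_j$ with $j\le m$ occurs on some right-hand side.

**Definition 13 (The circular program $\theta_t$).** Let $L_i\ge1$ be the number of letters on the right of the equation for $X_i$. Choose words $\langle i,\ell\rangle$, for $1\le i\le m+1$ and $0\le\ell\le L_i$, whose cylinders partition $\mathcal C$. We call them *control points*. For each $j\le m$, assign to the occurrences of $X_j$ on right-hand sides *return addresses*, whose cylinders also partition $\mathcal C$. In both cases we use codes of the form $0,10,\dots,1^{r-2}0,1^{r-1}$.

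The $\ell$th letter on the right of the equation for $X_i$ contributes the following rules to $\theta_t$.

- If it is a group element, then for each rule $\alpha\to\beta$ of a fixed total table for it, include $\langle i,\ell-1\rangle\alpha\to\langle i,\ell\rangle\beta$.
- If it is an occurrence of $X_j$ with return address $\kappa$, then for each $y\in\{0,1\}^3$ include the *call* and *return* rules
$$
\langle i,\ell-1\rangle\,y\to\langle j,0\rangle\,y\kappa,\qquad \langle j,L_j\rangle\,y\kappa\to\langle i,\ell\rangle\,y .
$$

Finally, include the *back edge* $\langle m+1,L_{m+1}\rangle\to\langle m+1,0\rangle$.

This is a total table. On the left, the cylinder of $\langle i,\ell-1\rangle$ is partitioned by the rules of the $\ell$th letter, and that of $\langle j,L_j\rangle$ by the returns or the back edge. On the right, the cylinder of $\langle i,\ell\rangle$ with $\ell\ge1$ is partitioned by the rules of the $\ell$th letter, and that of $\langle j,0\rangle$ by the calls or the back edge.

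Conjugacy and torsion involve all points of $\mathcal C$, so we need to describe every orbit.

**Lemma 14.** *Let $Z=\langle m+1,0\rangle\mathcal C$. There is $N\ge1$, independent of $t$, such that:*

1. *$\theta_t^N$ maps $\langle m+1,0\rangle\eta$ to $\langle m+1,0\rangle(\eta\rho_t)$, for all $\eta\in\mathcal C$;*
2. *the sets $Z\theta_t^{\,r}$, for $0\le r<N$, partition $\mathcal C$.*

*Proof.* We claim that iteration of $\theta_t$ takes any point $\langle i,\ell\rangle\eta$ to $\langle i,L_i\rangle\eta'$, where $\eta'$ is the image of $\eta$ under the value of the last $L_i-\ell$ letters of the equation. Moreover, the number of steps depends only on $(i,\ell)$, and each control point entered on the way is some $\langle i,\ell'\rangle$ with $\ell'>\ell$ or has first index less than $i$.

We argue by induction on $i$, treating the letters in turn. A group letter takes one step. For an occurrence of $X_j$, the inductive hypothesis gives
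$$
\langle i,\ell'-1\rangle y\xi\ \mapsto\ \langle j,0\rangle y\kappa\xi\ \mapsto\cdots\mapsto\ \langle j,L_j\rangle y'\kappa\xi\ \mapsto\ \langle i,\ell'\rangle y'\xi ,
$$
where $y'$ is the image of $y$ under the value of $X_j$. The return address survives because this value lies in $G$. This proves the claim.

Take $(i,\ell)=(m+1,0)$ and follow the back edge. All points of $Z$ first return to $Z$ after the same number $N$ of steps, and item 1 holds. Hence the sets in item 2 are disjoint. Since $\rho_t$ is a bijection, $Z\theta_t^N=Z$, so their union is invariant under $\theta_t$ and $\theta_t^{-1}$.

It remains to see that every orbit meets $Z$. By the claim, any point reaches the end of its current equation. From the end of equation $j\le m$, a return rule leads into an equation with larger index. So the orbit eventually reaches the back edge. ∎

**Theorem 15.** *The torsion and conjugacy problems of $V$ are $\mathbf P$-hard.*

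*Proof.* Let $t=(o_0)_{[000]}$. We compare $\theta_t$ with $\theta_1$. Since $\rho_1=1$, Lemma 14 gives $\theta_1^N=1$.

Suppose $v_m=0$. Then $\rho_t=1$, so $\theta_t^N=1$ too. Define $\varphi$ by
$$
(\zeta\theta_t^{\,r})\varphi=\zeta\theta_1^{\,r}\qquad(\zeta\in Z,\ 0\le r<N).
$$
By Lemma 14 this is a bijection of $\mathcal C$. On the clopen set $Z\theta_t^{\,r}$ it agrees with $\theta_t^{-r}\theta_1^{\,r}$, so $\varphi\in V$. We also have $\theta_t\varphi=\varphi\theta_1$, using $\theta_t^N=\theta_1^N=1$ in the case $r=N-1$. Thus $\theta_t$ and $\theta_1$ are conjugate.

Suppose $v_m=1$. Then $\nu t^{-1}\nu$ is supported in $100\,\mathcal C$, so $\rho_t$ acts as $t$ on $000\,\mathcal C$. Hence $\rho_t$ has infinite order, and so does $\theta_t$.

Now let $w=\mathsf{tab}(\theta_t)$ and $w'=\mathsf{tab}(\theta_1)$. Both words are computable from the circuit in logarithmic space. By Lemma 5, $w'$ has finite order. If $v_m=0$, then $\varphi_{[\sharp]}\varphi_{[\flat]}$ conjugates $w$ to $w'$, and $w$ has finite order. If $v_m=1$, then $w$ has infinite order, and so is not conjugate to $w'$. ∎

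### 6.2 The upper bound

We recall Belk and Matucci's invariant. A *closed strand diagram* is a finite directed graph with integer edge weights, possibly with vertex-free components called *free loops*. Each vertex is a *split*, with one input and two ordered outputs, or a *merge*, with two ordered inputs and one output. Diagrams are identified up to isomorphism and up to adding a coboundary to the weights.

A total table gives a tree of splits with leaves $\alpha_i$, joined to the leaves $\beta_i$ of a tree of merges. For a word, concatenate these graphs and join the last output to the first input. The closing edge has weight $1$, and all other edges have weight $0$. There are three reductions, in which weights are added along the paths being replaced.

1. If the outputs of a split have equal weights and are, in the same order, the inputs of a merge, replace the pair of vertices by a single strand.
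2. If the output of a merge is the input of a split, remove both and join each input of the merge to the corresponding output of the split.
3. Replace two free loops of equal weight by one loop of that weight.

**Theorem 16 ([5]).** *Every element of $V$ has a unique reduced closed strand diagram. Two elements are conjugate if and only if these diagrams coincide.*

**Corollary 17.** *The conjugacy and torsion problems of $V$ are $\mathbf P$-complete.*

*Proof.* By Theorem 15, it remains to prove membership in $\mathbf P$. A word of length $n$ gives a diagram with $O(n)$ vertices. Each of the first two reductions removes two vertices and at most doubles the total weight. So the reduced diagram, with binary weights, can be computed in polynomial time.

An isomorphism between connected components is determined by the image of one vertex, since the edges at each vertex are distinguished. Equality of weights up to a coboundary can be checked using a spanning tree, and free loops are compared by weight. Matching components in this way decides conjugacy in polynomial time.

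For torsion, we show that $g$ has finite order exactly when its reduced diagram consists of free loops. Suppose $g$ has finite order, and consider the maximal cylinders on which every power of $g$ is a single prefix replacement. They form a finite partition of $\mathcal C$, which $g$ permutes. For such a table the two trees cancel, leaving free loops whose weights are the cycle lengths.

Conversely, directed cycles always have positive weight. So a reduced diagram consisting of free loops is also the diagram of a permutation of cylinders. By Theorem 16, $g$ is then conjugate to an element of finite order. ∎

## 7 Recursion without safe parameters

The only letter in Section 3 that lies outside $F$ is $\sigma$. We used it in the tables $Q_{k,j}$ to put a computed argument on top of the stack, an operation that need not preserve order. Inserting a computed value beneath the top does preserve order. Consequently a recursion that passes no arguments to its calls can be executed in $F$.

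An instance of *tree evaluation* [16] is a complete binary tree of height $h$, together with a value length $b$. Each leaf carries an element of $D=\{0,1\}^b$, and each inner node $v$ carries the full table of a function $\phi_v:D^2\to D$. The value of an inner node is $\mathrm{val}(v)=\phi_v(\mathrm{val}(v0),\mathrm{val}(v1))$. The question is whether the root has value $0^b$. Instances list $h$ and $b$ in unary, followed by the labels in a fixed order, so they have size $2^{\Theta(h+b)}$.

**Theorem 18.** *Tree evaluation reduces to the word problems of $F$ and $T$ by uniform $\mathbf{AC}^0$ reductions.*

*Proof.* Since $F\le T$, it suffices to treat $F$. We use the letters $p_i$, $(p_i)_{[\sharp]}$ and $s$, together with their inverses. By Fact 3(2),
$$
\mathsf{push}(\gamma)_{[\sharp\alpha]}=\mathsf{push}(\alpha)^{-1}\ \mathsf{push}(\gamma)_{[\sharp]}\ \mathsf{push}(\alpha),
$$
which is a word of length $2|\alpha|+|\gamma|$ in these letters. For an inner node $v$, put
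$$
I_v=\prod_{a,a'\in D}\mathsf{push}\big(\phi_v(a,a')\,\sharp\big)_{[\sharp a'\sharp a]} .
$$
The factors have disjoint supports, so for all $a,a'\in D$ we have
$$
I_v:\ \sharp a'\sharp a\sharp\ \Rightarrow\ \sharp a'\sharp a\sharp\,\phi_v(a,a')\,\sharp .
$$

Let $W_v=\mathsf{push}(\mathrm{val}(v)\,\sharp)$ at a leaf, and let
$$
W_v=W_{v0}\,W_{v1}\,I_v\,W_{v1}^{-1}\,W_{v0}^{-1}
$$
at an inner node. We claim that $W_v:\sharp\Rightarrow\sharp\,\mathrm{val}(v)\,\sharp$. This is clear at leaves. If the children of $v$ have values $a$ and $a'$, then by induction $W_{v0}W_{v1}:\sharp\Rightarrow\sharp a'\sharp a\sharp$. The word $I_v$ appends $\mathrm{val}(v)\,\sharp$ to this prefix. By Fact 3(1), the last two factors then leave $\sharp\,\mathrm{val}(v)\,\sharp$, as claimed.

By Lemma 6, $\mathsf{test}(W_{\mathrm{root}},0^b\sharp)$ represents $1$ exactly when the root has value $0^b$. Padded as in Lemma 11, this word has length $2^{O(h+b)}$. Uniformity also follows as there, with the run of the automaton now spelling out the node $v$. ∎

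Corollary 12, Corollary 17 and Theorem 18 together prove Theorem 1.

## 8 Conclusions and further remarks

We have determined the complexity of the word, conjugacy and torsion problems of $V$. Unfolding a safe nested recursion into a word gives $\mathbf{LOGDCFL}$, while keeping a recursion as a cyclic graph gives $\mathbf P$. Since $\mathbf{LOGDCFL}\subseteq\mathbf{NC}^2$, conjugacy in $V$ is strictly harder than equality unless $\mathbf{NC}^2=\mathbf P$.

### 8.1 On obliviousness and reversibility

Corollary 12 can be read as a normal form for pushdown computation. Every polynomial-time DAuxPDA can be replaced by a polynomial-length sequence of invertible stack operations from a fixed finite set. Each operation is selected by one input bit, whose address is known in advance. The work tape is absorbed into the top of the stack.

### 8.2 Towards the exact complexity of $F$ and $T$

For $b=1$, tree evaluation is the evaluation of balanced Boolean formulas, so Theorem 18 extends the $\mathbf{NC}^1$-hardness result of [3]. It also shows that a logspace algorithm for the word problem of $F$ would put tree evaluation in $\mathbf L$, improving on Cook and Mertz's $O(\log n\log\log n)$ space bound [14].

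The word problems of $F$ and $T$ thus lie between tree evaluation and $\mathbf{LOGDCFL}$, and we leave their exact position open. To reach the upper end by our method, one would need an order-preserving way to pass computed arguments to nested calls.
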